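# Sharp Thresholds for Breaking Macroscopic Quantum Self-Trapping with an Oscillating Barrier

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak and how fast a modulation of the barrier can be if it is to break the macroscopic quantum self-trapping (MQST) of a Bose condensate in a double well, within the two-mode equations. First we map the driven self-trapped motion exactly onto a forced linear oscillator and obtain the shortest escape time at small amplitude, with its exact constant. Then we consider drives of period $\tau$. For sinusoidal and all other continuous, piecewise smooth waveforms, MQST lasts forever below an amplitude that does not depend on $\tau$, even at parametric resonance. For every piecewise smooth waveform with a jump, the threshold is of order $1/\tau$. No bounded waveform can break MQST below an amplitude of order $\tau^{-3/2}$. At that order a repeated chirp brings the population imbalance below any prescribed positive value.

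## I. Introduction

Self-trapping of a Bose condensate in a double well has been predicted [1,2] and observed [3], and its response to periodic driving has received much attention. Salasnich, Parola and Reatto [4] found numerically that a sinusoidally oscillating barrier can break MQST at parametric resonance, if the modulation is deep enough. Other studies used Melnikov functions and resonance-overlap estimates [5], Poincaré sections [6], a modulated bias [7], Floquet spectra at small atom number [8], and time-optimal control for the creation of cat states [9]. To our knowledge, none of them gives a bound valid for all times and frequencies, or finds the weakest drive that works.

In the first part of this paper we allow an arbitrary bounded modulation and find the fastest escape. In the second part we consider periodic modulations and prove the following laws for the threshold amplitude.

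| Waveform of period $\tau$ | Threshold |
|---|---|
| continuous, piecewise smooth | at least a positive constant, for all $\tau$ |
| piecewise smooth with a jump | of order $\tau^{-1}$ as $\tau\to\infty$ |
| best bounded waveform | of order $\tau^{-3/2}$ as $\tau\to\infty$ |

The lower bounds hold for all times. In the last row, the upper bound is proved for depletion of the imbalance to any positive level, rather than for a change of its sign.

## II. Mapping from the two-mode equations to a linear oscillator

Let $\zeta$ be the population imbalance, $\phi$ the relative phase, and $\Lambda$ the interaction parameter of [1,4]. Put $k=1/\Lambda$, and replace the time $t_S$ of [4] by $t$, with $dt=\Lambda\,dt_S$. The two-mode equations become

$$\dot\zeta=-k\sqrt{1-\zeta^2}\sin\phi,\qquad \dot\phi=\zeta+\frac{k\zeta\cos\phi}{\sqrt{1-\zeta^2}} .\tag{1}$$

The barrier controls $k(t)$. In terms of $w=\sqrt{1-\zeta^2}\,e^{i\phi}$,

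$$\dot w=i\zeta(w+k),\qquad \dot\zeta=-k\,\mathrm{Im}\,w .\tag{2}$$

This flow preserves area on the sphere $|w|^2+\zeta^2=1$. While $\zeta>0$, the new time $\theta=\int\zeta\,dt$ makes it linear for every drive:

$$dw/d\theta=i(w+k).\tag{3}$$

We say that the condensate *escapes* when $\zeta$ changes sign. For $k>0$, any zero of $\zeta$ on our trajectories is a sign change, because $w=\pm1$ are equilibria for every $k$.

Write $w+k=\rho e^{i\psi}$ and $d=1-k-\rho$. On the northern hemisphere $\zeta=Z(\rho,\psi,k)$, where

$$Z^2=d(2-d)+4k\rho\cos^2(\psi/2).\tag{4}$$

For constant $k<1$ the orbits are circles $\rho=\text{const}$, as is known [10]. They are self-trapped exactly when $d>0$. Their period is

$$T(\rho,k)=\int_0^{2\pi}\frac{d\psi}{Z}=\frac{4\,\mathbf K(m)}{\sqrt{1-(\rho-k)^2}},\qquad m=\frac{4k\rho}{1-(\rho-k)^2},\tag{5}$$

with $\mathbf K$ the complete elliptic integral. We put $\Omega=2\pi/T\le1$.

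Throughout, $k=k_0+\varepsilon f$ with $|f|\le1$ and $0<\varepsilon<k_0<1$. The initial state $w_0$ has $\zeta>0$ and is self-trapped and nonstationary:

$$\rho_0=|w_0+k_0|>0,\qquad d_0=1-k_0-\rho_0>0 .$$

The letters $c,C$ denote positive constants independent of $\varepsilon$ and $\tau$. The notation $X\asymp Y$ means $cY\le X\le CY$.

Let $A$ be the area of the part of the northern hemisphere lying over the disc with centre $-k$ and radius $\rho$. It is defined for either sign of $d$. Let $A_s(k)$ be its value on the separatrix $d=0$.

**Lemma 1.** For $k$ near $k_0$, $\rho\ge\rho_0/2$ and $d>0$,

$$T\asymp\ln\frac2d,\qquad -\frac{\partial\Omega}{\partial A}\ge c,\qquad A_s-A\asymp dT,\qquad A_s'(k)=-4\sqrt{\frac{1-k}{k}} .\tag{6}$$

*Proof.* By (4), $Z^2\asymp d+(\psi-\pi)^2$ on $[0,2\pi]$, which gives the first relation. The area element is $d^2w/Z$, so

$$A_\rho=\rho T,\qquad A_k=-\rho\int_0^{2\pi}Z^{-1}\cos\psi\,d\psi .$$

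Integrating $A_\rho$ gives the third relation. Letting $d\to0$ in $A_k-A_\rho$ gives the fourth.

The divergence theorem, applied to $\nabla(1-|w|^2)^{-1/2}$, gives

$$\rho T_\rho=\int_{|w+k|<\rho}\frac{2+|w|^2}{(1-|w|^2)^{5/2}}\,d^2w\ge\frac cd .$$

For small $d$, the last bound comes from the region of size $d\times\sqrt d$ nearest to $w=-1$. Hence $-\Omega_A=2\pi T_\rho/(\rho T^3)\ge c$. ∎

Define the angle $\alpha=\Omega\int_0^\psi d\psi'/Z$, which satisfies $|\alpha-\psi|\le\pi$. For differentiable $k$, Eq. (2) gives

$$\dot\rho=\dot k\cos\psi,\qquad \dot\psi=Z-\frac{\dot k\sin\psi}{\rho},\qquad \dot d=-\dot k(1+\cos\psi).\tag{7}$$

Consequently

$$\dot A=\dot k\,g,\qquad \dot\alpha=\Omega+\dot k\,h,\qquad g=\rho\Big(T\cos\psi-\int_0^{2\pi}\frac{\cos\psi'}{Z}d\psi'\Big).\tag{8}$$

The function $u=\int_0^\psi(g/Z)\,d\psi'$ is periodic in $\psi$, and

$$\frac{d}{dt}(A-\dot k u)=-\ddot k\,u-\dot k^2\Big(u_k+u_\rho\cos\psi-u_\psi\frac{\sin\psi}{\rho}\Big).\tag{9}$$

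Since $\int Z^{-3}d\psi\le C/d$, differentiation under the integral signs gives

$$|h|\le\frac{C}{dT},\qquad |u|\le CT^2,\qquad |u_\rho|+|u_\psi|+|u_k|\le\frac{CT}{d}.\tag{10}$$

For rough drives we use *frozen* coordinates, defined with $k_0$ in place of $k(t)$. In them

$$\frac{d\rho}{d\theta}=\varepsilon f\sin\psi,\qquad \frac{d\psi}{d\theta}=1+\frac{\varepsilon f\cos\psi}{\rho},\tag{11}$$

$$\dot A=\varepsilon fG,\qquad \dot\alpha=\Omega(A)+\varepsilon fH,\qquad G=\rho TZ\sin\psi .\tag{12}$$

The functions $G$ and $H$ are analytic for $\rho,d>0$. Moreover, $G$ is odd in $\alpha$ and has the sign of $\sin\alpha$.

**Lemma 2.** Return to the coordinates of (7), with $|\dot k|$ and $|d|$ small. Then $\dot\psi\asymp1$ for $|\psi|\le\pi/2$. If $\psi=\pi/2$ at some time, and $d\le-d_1<0$ from then on, the condensate escapes within a time $Cd_1^{-1/2}$.

*Proof.* The first claim follows from (4) and (7), and it prevents $\psi$ from returning through $\pi/2$. While $\zeta>0$, Eq. (4) forces $\cos^2(\psi/2)\ge cd_1$. So $\psi<\pi$ and $\dot\zeta=-k\rho\sin\psi\le-c\sqrt{d_1}$. ∎

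## III. Fastest escape from self-trapping

In this section $f(t)$ is any measurable function with $|f|\le1$, and $\phi(0)=0$ as in [4]. A *half-oscillation* is a maximal time interval on which $\mathrm{Im}\,w\neq0$.

**Theorem 1.** Escape during the $n$th half-oscillation requires $n>d_0/2\varepsilon$. The protocol $f=\mathrm{sgn}\sin\phi$ escapes at the first odd $n>d_0/2\varepsilon$, unless $d_0/2\varepsilon$ is itself an odd integer. The infimum of the escape time over all drives is

$$t_{\min}=\frac{1+o(1)}{4\varepsilon}\int_{\rho_0}^{1-k_0}T(\rho,k_0)\,d\rho\qquad(\varepsilon\to0).\tag{13}$$

*Proof.* Write $w=x+iy$. Equation (3) gives $dx/d\theta=-y$ and $d|w|^2=-2k\,dx$. During a half-oscillation $x$ is monotone, and $w$ is real at both ends. Consecutive turning points therefore obey the exact linear law

$$x_n=-x_{n-1}-2\bar k_n,\tag{14}$$

where $\bar k_n$ is the average of $k$ with respect to $x$. Thus $|x_n+k_0|\le\rho_0+2\varepsilon n$.

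Escape needs $|w|=1$ with $y>0$. Put $k_+=k_0+\varepsilon$. For $y>0$ we have $d|w+k_+|^2/d\theta=2(k-k_+)y\le0$. During the $n$th half-oscillation this gives

$$|w|<k_++|x_{n-1}+k_+|\le1-d_0+2\varepsilon n ,$$

which proves the necessary condition. Under the stated protocol, the odd half-oscillations are semicircles with left end at $-(1-d_0+2\varepsilon n)$. This proves the second claim.

For the lower bound in (13), use frozen coordinates on $\rho_0\le\rho\le\rho_1$, where $\rho_1<1-k_0$. Every escaping trajectory crosses this annulus. The function $1/Z-T|\sin\psi|/4$ has zero mean in $\psi$, so it has a periodic primitive $p(\rho,\psi)$. Set

$$\Phi=\tfrac14\int_{\rho_0}^{\rho}T\,d\rho+\varepsilon p .$$

By (11), $d\Phi/d\theta\le\varepsilon/Z+C\varepsilon^2$, so $\dot\Phi\le\varepsilon(1+C\varepsilon)$. Integrate across the annulus, let $\varepsilon\to0$, and then let $\rho_1\to1-k_0$.

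For the upper bound, lower $\varepsilon$ by a factor $1-O(\varepsilon)$ so that $d_0/2\varepsilon$ is an even integer, and apply the protocol. Each completed half-oscillation is half of a static orbit with $k=k_0\pm\varepsilon$. The radii advance in steps of $2\varepsilon$, and $d\ge2\varepsilon$. The durations $T/2$ therefore form a Riemann sum for (13), whose logarithmic end point is controlled by (6). The last half-oscillation has $d=-2\varepsilon$ and takes a time $O(\varepsilon^{-1/2})$ by Lemma 2. ∎

As an example take $\Lambda_0=25$ and $\zeta(0)=0.6$, for which Ref. [4] reports escape at a modulation depth of 20%. With a depth of only 10%, that is $22.5\le\Lambda\le27.5$, one has $d_0/2\varepsilon=59/4$. The protocol escapes in the fifteenth half-oscillation, and no drive in this range escapes in an earlier one. The switching rule is the classical one for pumping a linear oscillator [11]; the mapping (3) makes it applicable to MQST.

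## IV. Permanent self-trapping under a periodic barrier

Now let

$$k(t)=k_0+\varepsilon f(s),\qquad s=s_0+t/\tau,$$

where $f$ has period one. We call $f$ *piecewise smooth* if a period splits into finitely many closed intervals on each of which $f$ extends to a $C^2$ function.

Fix a level $\zeta_1$ below the minimum imbalance of the undriven orbit:

$$0\le\zeta_1<\sqrt{d_0(2-d_0)} .$$

Let $\varepsilon_c(\tau;f)$ be the infimum of the amplitudes for which $\zeta(t)<\zeta_1$ at some time, for some drive phase $s_0$. The choice $\zeta_1=0$ means escape. Let $\varepsilon_{\rm opt}(\tau)$ be the infimum of $\varepsilon_c$ over all measurable $f$ with $|f|\le1$.

**Theorem 2.**

**(a)** If $f$ is piecewise smooth and continuous, then $\varepsilon_c(\tau;f)\ge c$ for all $\tau>0$.

**(b)** If $f$ is piecewise smooth and has a jump, then $\varepsilon_c(\tau;f)\asymp1/\tau$ for large $\tau$. More precisely, whenever $\varepsilon\le c$ and $\varepsilon\tau\ge C$, the condensate escapes within $C/\varepsilon$ periods for a nonempty open set of phases. Also, for each fixed phase there are $L$ and $C'$ such that, for small $\varepsilon$, every interval of periods of length $L$ beyond $C'/\varepsilon$ contains an open interval of periods that give escape.

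**(c)** For all $\tau$, $\varepsilon_{\rm opt}(\tau)\ge c(1+\tau)^{-3/2}$. If $\zeta_1>0$, then $\varepsilon_{\rm opt}(\tau)\asymp\tau^{-3/2}$ for large $\tau$.

The constants may depend on $k_0$, $w_0$ and $\zeta_1$, and in (a) and (b) on $f$. We prove the lower bounds here and the upper bounds in Sec. V. We use two published theorems.

*Moser's twist theorem* [12]. Consider a map of an annulus

$$\alpha_1=\alpha+\gamma\,[a(J)+P(\alpha,J)],\qquad J_1=J+\gamma\,Q(\alpha,J),\qquad 0<\gamma\le1,$$

with $a$ smooth and $|a'|\ge c$. Suppose every closed curve around the annulus meets its image. There are an integer $\ell$ and a number $e>0$ such that $\|P\|_{C^\ell}+\|Q\|_{C^\ell}<e$ implies the existence of an invariant curve around the annulus. The number $e$ depends only on the annulus, on $c$ and on a bound for $\|a\|_{C^\ell}$. It does not depend on $\gamma$.

*The Carleson–Hunt inequality* [13]. If $F(\nu)=\sup_{0\le t\le\tau}\big|\int_0^tf(t')e^{i\nu t'}dt'\big|$, then

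$$\int_{\mathbb R}F^2\,d\nu\le C\int_0^\tau|f|^2dt .$$

Choose a thin closed annulus of static orbits that surrounds the initial orbit and on which $\zeta>\zeta_1$. We look for an invariant curve of the one-period map that stays in this annulus during the whole period. Such a curve encloses $w_0$ at every drive phase and cannot be crossed, so it gives $\zeta(t)>\zeta_1$ forever. The intersection hypothesis follows from conservation of area. Below, error terms are measured in $C^\ell$ with respect to the phase-space variables, uniformly in time.

**Bounded periods.** For $\tau\le\tau_1$ and any measurable $f$, Eq. (12) gives the one-period map

$$\alpha_1=\alpha+\tau[\Omega(A)+O(\varepsilon)],\qquad A_1=A+\tau\,O(\varepsilon).$$

Moser's theorem with $\gamma=\tau/\tau_1$ applies for $\varepsilon\le c(\tau_1)$.

**Long periods.** Fix an area $A_b$ in the interior of the annulus and put $J=\tau(A-A_b)$, with $|J|\le1$. We show that the one-period map is

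$$\alpha_1=\alpha+\beta+\Omega_A(A_b,k_0)J+O(E),\qquad J_1=J+O(E),\tag{15}$$

where $\beta$ is a constant that can be reduced modulo $2\pi$, and

$$E=\tau^{-1}+\begin{cases}\varepsilon&\text{in case (a)},\\ \varepsilon\tau&\text{in case (b)},\\ \varepsilon\tau^{3/2}&\text{in case (c)}.\end{cases}\tag{16}$$

The three lower bounds then follow from Moser's theorem with $\gamma=1$. We first take $\tau_1$ large, and then take the second term of $E$ small.

*Case (b).* Use (8), and put $\chi=\alpha-\tau\int^s\Omega(A_b,k(s'))\,ds'$. Between jumps,

$$\frac{dJ}{ds}=\varepsilon\tau f'g,\qquad \frac{d\chi}{ds}=\Omega_A(A_b,k_0)J+O(\varepsilon+\tau^{-1}).\tag{17}$$

The rapid rotation enters only as a translation of the argument of periodic functions, so it does not affect the $C^\ell$ bounds. A jump changes $k$ at fixed $w$. It changes $J$ by $O(\varepsilon\tau)$ and $\chi$ by $O(\varepsilon)$. Integration over a unit interval of $s$ gives (15).

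*Case (a).* Replace $J$ by $\tilde J=J-\varepsilon f'(s)u$, which differs from $J$ by $O(\varepsilon)$. By (9), $d\tilde J/ds=O(\varepsilon)$. At a corner of $f$, $\tilde J$ changes by $O(\varepsilon)$. The second equation in (17) keeps its form, and (15) follows.

*Case (c).* Use frozen coordinates, and regard $f$ as a function of $t\in[0,\tau]$. Let $I$ be the interval of frequencies in the middle third of the annulus. The Carleson–Hunt and Cauchy–Schwarz inequalities give

$$\int_I\sum_{n\ge1}n^{-2}F(n\Omega)\,d\Omega\le C\sqrt\tau .$$

We can therefore choose $A_b$, depending on $f$, so that its frequency $\Omega_b$ satisfies $F(n\Omega_b)\le Cn^2\sqrt\tau$ for all $n\ge1$. Define

$$v(\alpha,t)=\int_0^tf(t')\,G\big(A_b,\alpha+\Omega_b(t'-t)\big)\,dt'.\tag{18}$$

The Fourier coefficients of $G$ decay exponentially, and its mean is zero. Hence $v$ and its first $\ell+1$ derivatives in $\alpha$ are $O(\sqrt\tau)$. Direct differentiation gives

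$$\frac{d}{dt}(A-\varepsilon v)=\varepsilon f\,[G(A,\alpha)-G(A_b,\alpha)]-\varepsilon v_\alpha\,[\Omega(A)-\Omega_b+\varepsilon fH].\tag{19}$$

Set $\tilde J=J-\varepsilon\tau v$ and $\chi=\alpha-\Omega_bt$. Then $A-A_b=O(\tau^{-1}+\varepsilon\sqrt\tau)$. For $\varepsilon\tau^{3/2}\le1$, Eqs. (12) and (19) give

$$\tilde J-J=O(\varepsilon\tau^{3/2}),\qquad \frac{d\tilde J}{ds}=O(\varepsilon\tau^{3/2}),\qquad \frac{d\chi}{ds}=\Omega_A\tilde J+O(\tau^{-1}+\varepsilon\tau^{3/2}).$$

This proves (15) and completes the lower bounds. ∎

Part (a) covers the drive of Ref. [4], $\Lambda=\Lambda_0[1+\epsilon\sin(2\pi t_S/\tau_S)]$. After the time change, $k$ is a smooth function of $s$ whose shape does not depend on $\tau_S$. The constant in (a) involves only $C^2$ bounds on $f$ and the number of corners. So *below a positive depth $\epsilon$, no frequency breaks MQST*.

The proof of (a) also works with $k_0=0$, since it needs only $\Omega_A\ne0$ on one annulus. Taking the small parameter to be $1/\Lambda_0$ gives a second consequence. *For any fixed depth $\epsilon<1$ and any $\zeta(0)>0$, no frequency breaks MQST once $\Lambda_0$ is large enough.*

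For smooth, slow drives, permanent trapping is an instance of Arnold's perpetual adiabatic invariance [14]. The second term in (16) is the analogue of Chirikov's parameter [15], the product of the kick per period and the shear per period.

## V. Breaking of self-trapping by weak periodic drives

We follow a continuous family of trajectories, labelled by the drive phase or by the period. Its evolution will alternate between *kicks* and *drifts*. Angles are followed continuously on the real line.

Given $\delta>0$, say that a family is *at level $B$* if, just before a kick, all its members have $|A-B|\le\delta$ and their angles fill an interval of length $2\pi$. We need two properties, for all levels in the range considered.

- **(K)** There is an angle at which the kick raises $A$ by at least $10\delta$, and one at which it lowers $A$ by at least $10\delta$, whenever $|A-B|\le\delta$. The changes of angle in a kick differ between members by at most $2\pi$.
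- **(D)** A drift that starts within $\delta/2$ of a level changes $A$ by at most $\delta/4$. If two members differ in area by at least $\delta/2$ throughout a drift, their advances in angle differ by at least $6\pi$.

**Lemma 3.** If $|B'-B|\le8\delta$, a family at level $B$ contains a subfamily that is at level $B'$ before the next kick.

*Proof.* By (K) and continuity, after the kick $A$ takes every value in $[B-9\delta,B+9\delta]$. Choose a parameter interval on which it runs from one end of $[B'-\delta/2,B'+\delta/2]$ to the other without leaving it. The angles of the two end members differ by at most $4\pi$. By (D), they differ by at least $2\pi$ after the drift. Restrict the parameter once more so that the angles fill an interval of length exactly $2\pi$. ∎

### A. A repeated chirp

Let $\zeta_1>0$. Choose $\rho_1<1-k_0$ so that the static orbits near radius $\rho_1$ dip below $\zeta_1$. We work in frozen coordinates, on a compact annulus containing $\rho_0\le\rho\le\rho_1$ in its interior. In each period take

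$$f(t)=\cos(t^2/D)\quad(0\le t\le D),\qquad f(t)=0\quad(D<t<\tau).\tag{20}$$

The pulse is the kick, and the idle interval is the drift.

Completing the square in the Fresnel integrals gives $F(\nu)\le C\sqrt D$ for all $\nu$. It also gives, uniformly on compact subsets of $0<\nu<2$,

$$\Big|\int_0^Df\,e^{i\nu t}dt\Big|=\tfrac12\sqrt{\pi D}+O(1).\tag{21}$$

Put $b=\varepsilon\sqrt D$ and $q=bD$, with $q$ small and $D$ large. Define $v$ by (18) with $A_b=B$, so that $\varepsilon|v|+\varepsilon|v_\alpha|\le Cb$.

Suppose $|A(0)-B|\le b$, and let $R$ be the maximum of $|A-B|$ during the pulse. Equation (19) gives $R\le Cb+CqR$, so $R\le Cb$. Substituting back into (12) and (19), we obtain

$$\alpha(D)=\alpha(0)+\Omega(B)D+O(q),$$

$$A(D)-A(0)=\varepsilon v\big(\alpha(0)+\Omega(B)D,\,D\big)+O(qb).$$

The first Fourier coefficient of $G$ is nonzero, because $G$ has the sign of $\sin\alpha$. By (21), the first Fourier coefficient of $\varepsilon v(\cdot,D)$ has modulus at least $cb$. A real function of mean zero with such a coefficient takes values at least $cb/2$ and at most $-cb/2$. Fixing $q$ small therefore gives (K) with $\delta=\kappa b$, for a constant $0<\kappa\le1$.

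In the idle interval $A$ is constant. By (6), an area difference $\delta/2$ produces an angle difference of at least

$$c\delta(\tau-D)=c\kappa q\,(\tau/D-1).$$

So (D) holds with $D=\lambda\tau$, for a small fixed $\lambda$. The amplitude is then $\varepsilon=q(\lambda\tau)^{-3/2}$.

Start the condensate at any time within one period $T(\rho_0,k_0)$ before a pulse. These trajectories form a family at level $A(\rho_0,k_0)$. Lemma 3 raises it to level $A(\rho_1,k_0)$ in $O(\tau)$ periods. In the idle interval leading up to that level, $\zeta$ falls below $\zeta_1$. This completes (c). ∎

### B. Waveforms with a jump

Now the kicks are the jumps of $f$, and the drifts are the stretches between consecutive jumps. We use the coordinates of (7), with $\psi$ as the angle. Assume that $\varepsilon$ is small and $\varepsilon\tau$ is large, and put $\eta=\varepsilon^{5/4}$.

On any part of a stretch where $d\ge\eta$ and $\rho\ge\rho_0/2$, Eqs. (8)–(10) give

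$$|\Delta A|\le\frac{\varepsilon^{1/2}}{\tau}\le\varepsilon^{3/2},\qquad \Big|\Delta\psi-\int\Omega\,dt\Big|\le2\pi+\frac{C\varepsilon}{\min(dT)} .\tag{22}$$

For the first bound we used $\int|\ddot k|\,dt\le C\varepsilon/\tau$, corners included, and $\int\dot k^2dt\le C\varepsilon^2/\tau$. If $\tau$ varies by at most $L$ within the family, comparisons of angles at equal $s$ acquire an additional error $O(L)$.

**Approach to the separatrix.** Let $M=\sup f$ and $A_*=A_s(k_0+\varepsilon M)$. We use levels up to $A_*-2\delta$.

Consider a jump $\Delta k$ at $\psi=0$ or $\psi=\pi$. The discs before and after it are nested and tangent at $w$. The disc grows at one of these angles and shrinks at the other. The crescent between the discs has planar area at least $c|\Delta k|$ in the sector $|\psi|\le\pi/2$, where it lies inside $|w|<1$. Spherical area is no smaller than planar area. Also, any jump changes $\psi$ by $O(\varepsilon)$. Hence (K) holds with $\delta=\kappa\varepsilon$, for a constant $\kappa$.

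If $A\le A_*-\delta$, Lemma 1 gives $dT\ge c\varepsilon$, and so $d\gg\eta$. Thus (22) applies throughout the drift, with an angular error $O(1)$. An area difference $\delta/2$ gives an angle difference of at least $c\varepsilon\tau-C$. So (D) holds when $\varepsilon\tau$ is large.

There are two ways to obtain the initial family.

- For fixed $\tau$, start at any time within a bounded interval before a jump. There $\dot\psi\ge c$, so a long enough interval fills an angle $2\pi$. The area varies only by $O(\varepsilon/\tau)$.
- For fixed $s_0$, let $B$ be the initial area. By (22), the angle at the first jump is $\tau\int\Omega(B,k(s))\,ds+O(1)$. It fills an angle $2\pi$ when $\tau$ ranges over an interval of sufficiently large fixed length $L$.

Lemma 3 brings either family to level $A_*-2\delta$ in $O(1/\varepsilon)$ periods. We hold it there until a jump, at $s_*$, that opens a stretch on which $\sup f=M$.

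**Crossing when $f(s_*+)=M$.** This jump is upward, with $\Delta k\ge c\varepsilon$. Before it, (6) gives $d\ln(2/d)\le C\varepsilon$, so $d=o(\varepsilon)$. For the member with $\psi\equiv0\pmod{2\pi}$, the jump replaces $d$ by $d-2\Delta k\le-c\varepsilon$. Since $|\dot d|\le C\varepsilon^2$, Lemma 2 gives escape within a time $C\varepsilon^{-1/2}$.

**Crossing when $f(s_*+)<M$.** After the jump, $A$ takes every value in $[A_*,A_*+7\delta]$. By Sard's theorem, choose a regular value $f_0\in(f(s_*+),M)$ that is not a corner value. Take it so close to $M$ that $A_s(k_0+\varepsilon f_0)\le A_*+7\delta$. By (6), this choice can be made independently of $\varepsilon$.

Let $\sigma_0$ be the first point of the stretch where $f=f_0$. Fix $\sigma_0<\sigma_1<\dots<\sigma_4$ in the stretch such that $f'\ge c$ on $[\sigma_0,\sigma_4]$. Select a subfamily whose areas after the jump run from $A_s(k(\sigma_1))$, for "member 1", to $A_s(k(\sigma_2))$, for "member 2". Suppose that none of its members escapes before $\sigma_4$.

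By (6) and (22), a member with area $A_s(k(\sigma))$ first reaches $d=\eta$ at $s=\sigma+o(1)$, uniformly as $\varepsilon\to0$. By (7), $d$ is nonincreasing from then until $\sigma_4$.

Put $\mu=\varepsilon/\tau$. By (7) and Lemma 2, a quarter turn starting from $\psi\equiv0$ lowers $d$ by at least $2c_1\mu$, for some constant $c_1>0$. If $d<c_1\mu$ at such a passage no later than $\sigma_3$, Lemma 2 gives escape within a time

$$C\mu^{-1/2}=C\tau(\varepsilon\tau)^{-1/2}.$$

For large $\varepsilon\tau$ this happens before $\sigma_4$, which we have excluded. Counting the passages through $\psi\equiv0$ backwards from $\sigma_3$, we therefore have $d\ge jc_1\mu$ at the $j$th one. In particular, a member makes at most $\eta/(c_1\mu)=O(\tau\varepsilon^{1/4})$ passages between reaching $d=\eta$ and $s=\sigma_3$.

No member can have $\psi\equiv0$ at $\sigma_3$. If one did, then during its $j$th preceding turn we would have $d\ge jc_1\mu$ and $\dot\psi\ge Z/2$. By (4), that turn would last at most $C\ln[2/(jc_1\mu)]$. Summing over $j\le\eta/(c_1\mu)$, the total time since reaching $d=\eta$ would be at most

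$$C\frac\eta\mu\ln\frac2\eta=o(\tau).$$

But this time is at least $(\sigma_3-\sigma_2-o(1))\tau$. By continuity in the parameter, $\psi(\sigma_3)$ therefore varies by less than $2\pi$ over the subfamily.

Finally we compare the two end members. Until member 1 reaches $d=\eta$, member 2 has the smaller area and hence the larger frequency. After that, member 1 advances by only $O(\tau\varepsilon^{1/4})$. Member 2 keeps $d\ge\eta$, and so $\Omega\ge c/\ln(1/\varepsilon)$, for a further time $c\tau$. It cannot later lose a full turn, because $\psi\equiv0$ is crossed only forwards. The angular errors in (22) are $O(\varepsilon^{-1/4})$. At $\sigma_3$ the two angles thus differ by at least

$$\frac{c\,\tau}{\ln(1/\varepsilon)}-C\tau\varepsilon^{1/4}-C\varepsilon^{-1/4}.$$

Since $\tau\ge1/\varepsilon$, this exceeds $2\pi$ for small $\varepsilon$, a contradiction. So some member escapes.

In both cases, having $\zeta<0$ at some time is an open condition on the parameter. Taking $\varepsilon=C/\tau$ gives the upper bound on $\varepsilon_c$ and completes (b). ∎

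Related mechanisms are known in other systems. Nonsmooth wall motion can destroy confinement in the Fermi–Ulam model [16]. Chirped coefficients, and the sign argument for a response of mean zero, appear in a recent study of high-energy boundedness for the Dieckerhoff–Zehnder equation [17]. Slow separatrix crossing is the subject of [18]; the argument above does not use those asymptotic formulas.

## Conclusions

We have mapped driven MQST onto a linear oscillator. This gives the minimum number of half-oscillations needed for escape, to within one, and the asymptotically exact minimum time (13). An arbitrarily weak modulation suffices if it follows the phase of the condensate.

We have then determined how the threshold of a periodic drive depends on its shape. The sinusoidal resonance of Ref. [4] has a positive threshold over all frequencies, and at fixed depth it fails altogether for strong enough interaction. A square or sawtooth wave breaks MQST at an amplitude of order $1/\tau$. A repeated chirp depletes the imbalance at order $\tau^{-3/2}$, and no bounded waveform improves this exponent.

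These results concern the two-mode mean-field equations. We have not extended them to the nonpolynomial Schrödinger equation also used in [4], and the constants in Theorem 2 are not computed. For an actual sign change under the best waveform we have proved only $c\tau^{-3/2}\le\varepsilon_{\rm opt}\le C\tau^{-1}$. Closing that gap with the drive (20) would require control of the chirp arbitrarily near the separatrix.

## References

[1] Smerzi A, Fantoni S, Giovanazzi S and Shenoy S R 1997 Phys. Rev. Lett. **79** 4950; Raghavan S, Smerzi A, Fantoni S and Shenoy S R 1999 Phys. Rev. A **59** 620

[2] Milburn G J, Corney J, Wright E M and Walls D F 1997 Phys. Rev. A **55** 4318

[3] Albiez M et al. 2005 Phys. Rev. Lett. **95** 010402

[4] Salasnich L, Parola A and Reatto L 2002 J. Phys. B **35** 3205; see also Salasnich L, arXiv:cond-mat/0208221

[5] Abdullaev F Kh and Kraenkel R A, arXiv:cond-mat/0004117 and arXiv:cond-mat/0005445

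[6] Salmond G L, Holmes C A and Milburn G J, arXiv:cond-mat/0111573; Kidd R A, Olsen M K and Corney J F, arXiv:1812.08456

[7] Wang G F, Fu L B and Liu J, arXiv:cond-mat/0509572; Weiss C and Jinasundera T, arXiv:cond-mat/0510130

[8] Watanabe G and Mäkelä H, arXiv:1203.2792

[9] Lapert M, Ferrini G and Sugny D, arXiv:1106.2316

[10] Graefe E M, Korsch H J and Strzys M P, arXiv:1308.3569

[11] Pontryagin L S, Boltyanskii V G, Gamkrelidze R V and Mishchenko E F 1962 *The Mathematical Theory of Optimal Processes* (Interscience: New York)

[12] Moser J 1962 Nachr. Akad. Wiss. Göttingen Math.-Phys. Kl. II, 1, Theorems 1 and 3

[13] Carleson L 1966 Acta Math. **116** 135; for the maximal inequality on the line see Grafakos L 2014 *Modern Fourier Analysis*, 3rd ed. (Springer: New York), ch. 6

[14] Arnold V I 1962 Sov. Math. Dokl. **3** 136

[15] Chirikov B V 1979 Phys. Rep. **52** 263

[16] Zharnitsky V 1998 Nonlinearity **11** 1481; de Simoi J and Dolgopyat D 2012 Chaos **22** 026124

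[17] *Sharp Thresholds for Global Boundedness in the Dieckerhoff–Zehnder Equation*, arXiv:2612.16416

[18] Cary J R, Escande D F and Tennyson J L 1986 Phys. Rev. A **34** 4256; Neishtadt A I 1986 Sov. J. Plasma Phys. **12** 568
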